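\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\cK{\mathcal{K}}
\def\fF{\mathfrak{F}}
\def\bD{\mathbf{D}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\diag{\mathrm{diag}}
\def\lk{\mathrm{lk}}
\def\loc{\mathrm{loc}}

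\title{Elliptic Curves Determined by the Fields Their Points Generate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim and Yu asked whether two non-CM elliptic curves over a number field must be geometrically isomorphic if their points generate the same finite extensions. We prove this whenever one of the curves is geometrically covered by a modular or Shimura curve. In particular, the answer is positive for all elliptic curves over $\Q$ and over every totally real field of odd degree. A one-sided inclusion with finitely many exceptions suffices. We also show that a CM curve shares its collection of fields with another elliptic curve, over some number field, exactly when the two have the same endomorphism ring. The proofs use Heegner points to construct Kummer extensions in which the Mordell--Weil rank does not grow.
\end{abstract}
\maketitle

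\section{Introduction}

Let $K\subset\overline\Q$ be a number field. For a curve $X$ over $K$, put
$$
\L(X;K):=\{K(P):P\in X(\overline\Q)\}.
$$
This paper concerns the extent to which this set of fields determines an elliptic curve. The problem goes back to Mazur and Rubin.

\begin{question}\cite[Question 1.9]{ds}\label{q1}
If two irreducible smooth projective curves over $K$ have the same collection $\L$, are they isomorphic over $\overline\Q$?
\end{question}

Kim and Yu found counterexamples with complex multiplication (CM). Without CM, they proved rigidity for the fields generated by torsion points.

\begin{thm}\cite[Theorems 1.6--1.8]{ky}\label{kythm}
Let $E_1,E_2$ be elliptic curves over $K$.
\begin{enumerate}
\item If the degrees of the $K$-isogenies $E_1\to E_2$ have greatest common divisor $1$, then $\L(E_1;K)=\L(E_2;K)$. This happens for some geometrically non-isomorphic CM curves.
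\item If the curves are non-CM, and all but finitely many of the fields generated by a torsion point of $E_1$ are generated by a torsion point of $E_2$, then $E_1\simeq_KE_2$.
\end{enumerate}
\end{thm}

Part (ii) gives no information about $\L$, because a torsion field of $E_1$ might be generated by a point of infinite order on $E_2$. The following problem was left open.

\begin{question}\cite[Question 2]{ky}\label{q2}
If $E_1,E_2$ are non-CM and $\L(E_1;K)=\L(E_2;K)$, are $E_1$ and $E_2$ isomorphic over $\overline\Q$?
\end{question}

We answer it, over an arbitrary number field, for the following class of curves.

\begin{defn}
An elliptic curve over a number field is \emph{of Shimura type} if it receives a nonconstant morphism over $\overline\Q$ from a geometric component of the Shimura curve attached to a quaternion algebra over a totally real field. Modular curves are allowed.
\end{defn}

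This property depends only on the geometric isogeny class. It holds for CM curves, for $\Q$-curves, and for curves whose $j$-invariant is totally real and either has odd degree or is not an algebraic integer (Lemma~\ref{examples}).

\begin{thm}\label{main}
Let $E_1,E_2$ be elliptic curves over a number field $K$, with $E_1$ of Shimura type. If
$$
\L(E_1;K)\setminus\L(E_2;K)
$$
is finite, then one of the following holds:
\begin{enumerate}
\item neither curve has CM, and $E_1\simeq_{\overline\Q}E_2$;
\item both curves have CM, and $\End_{\overline\Q}(E_1)\simeq\End_{\overline\Q}(E_2)$.
\end{enumerate}
Conversely, in either case $\L(E_1;K')=\L(E_2;K')$ for some finite extension $K'/K$.
\end{thm}

Nothing is assumed about $E_2$. Every CM curve is of Shimura type, so the theorem also identifies all pairs of $j$-invariants that occur in CM counterexamples to Question~\ref{q1} in genus one.

\begin{cor}\label{maincor}
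Question~\ref{q2} has a positive answer for all curves over a totally real field of odd degree. Question~\ref{q1} has a positive answer for all pairs of genus one curves over $\Q$.
\end{cor}

We do not settle Question~\ref{q2} when neither curve is of Shimura type, and we do not show that the isomorphism in Theorem~\ref{main}(i) is defined over $K$. The hypothesis on $E_1$ is used only in Proposition~\ref{traces}.

The main task is to exclude unwanted points of infinite order, which the following theorem does.

\begin{thm}\label{stable}
Let $E,A$ be elliptic curves over a number field $K$, with $E$ of Shimura type, and let $p^c$ be a prime power. There are a finite extension $K'/K$, an integer $n\geq c$ and a point $P\in E(\overline\Q)$ with the following properties. The extension $L=K'(P)$ of $K'$ is Galois, the map $h\mapsto hP-P$ identifies its Galois group with $E[p^n]$, and the subgroup $E[p^c]$ acts trivially on $A(L)\otimes\Q$.
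\end{thm}

Mazur and Rubin \cite{ds} produce extensions without rank growth by choosing their ramified primes. That freedom is not directly available here, since dividing a point introduces ramification only above $p$ and the bad primes. In Section~\ref{heegner} we recover it from Kolyvagin's derivatives of Heegner points \cite{kolyvagin}. They give characters with prescribed ramified primes which become Kummer characters over a ring class extension. Theorem~\ref{stable} is thereby reduced to the vanishing of certain Selmer groups. Section~\ref{rigidity} deduces the results above from this vanishing, by comparing formal groups and Hodge--Tate lines.

Sections~\ref{matrices} and~\ref{vanishing} prove the vanishing. The residual representations are trivial, so we use a higher descent. The idea of comparing Selmer groups along a cube of twists, and of varying the term of top degree, is due to Smith \cite{smith}. His theorems concern full twist families, so we give a direct argument for our much thinner family. It uses linking numbers of primes (see \cite{morishita}), a density argument modelled on Khare--Larsen--Ramakrishna \cite{klr}, and a Chevalley--Warning argument in the spirit of Shafarevich (see \cite[\S9.6]{nsw}).

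We write $G_K=\Gal(\overline\Q/K)$, $T_pE$ for the Tate module, $V_pE=T_pE\otimes\Q_p$, and $[g,h]=ghg^{-1}h^{-1}$. All cocycles are continuous. The Bloch--Kato Selmer group and its local conditions are denoted by $H^1_f$; see \cite{bk}.

\section{Heegner points and Kummer characters}\label{heegner}

\subsection{A point that is a trace from many fields}

\begin{lem}\label{examples}
An elliptic curve $E$ is of Shimura type if it has CM, if it is a $\Q$-curve, or if $j(E)$ is totally real and either has odd degree or is non-integral.
\end{lem}

\begin{proof}
In the first two cases $E$ is a geometric factor of some $J_1(N)$, by \cite{shimura} and by \cite{ribet,kw}. In the last case take a model over $F_0=\Q(j(E))$. It becomes modular over a totally real Galois extension of $F_0$ \cite{wintenberger}. By solvable descent it is modular over the fixed field $F$ of a Sylow $2$-subgroup. Either $[F:\Q]$ is odd or the automorphic representation is special at a finite place. It therefore transfers to a quaternion algebra split at exactly one real place, and $E$ is a factor of the Jacobian of a corresponding Shimura curve \cite{carayol,faltings}.
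\end{proof}

\begin{prop}\label{traces}
Let $E$ be of Shimura type and let $p$ be a prime. There are number fields $F\subseteq K_1$, with $E$ and its endomorphisms defined over $K_1$, a point $Y\in E(K_1)$ of infinite order, a prime $\ell>8$ different from $p$, and an element $\sigma\in G_F$ that generates a pro-$\ell$ group and fixes $\mu_{p^\infty}$, with the following property.

For each $a\geq1$ there is a finite Galois extension $F_a/F$ such that almost every prime $q$ of $F$ whose Frobenius class in $\Gal(F_a/F)$ contains $\sigma$ carries a homomorphism $\psi_q:G_{K_1}\to\Z/p^a$, and:
\begin{enumerate}
\item $\psi_q$ is unramified outside $q$ and surjective on each inertia group above $q$;
\item for every finite set $X$ of these primes, $Y$ is the trace of a point of $E$ over the field cut out by all the $\psi_q$ with $q\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C/F$ be the Shimura curve, with non-cuspidal complex points $B^\times\backslash(\C\setminus\mathbb R)\times\widehat B^\times/U$. Let $\pi:C\to E$ be nonconstant on some geometric component. Choose a totally imaginary quadratic extension $M/F$ inside $B$, with fixed point $z$. By Shimura's reciprocity law (see \cite{nekovar}), the points $[z,b]$ are defined over $M^{\mathrm{ab}}$, and the suitably normalized Artin symbol of $t\in\widehat M^\times$ sends $[z,b]$ to $[z,tb]$. Fix $b$ with $[z,b]$ on the given component. At almost every prime $q$ split in $M$, we may take $M_q$ to be the diagonal subalgebra of $B_q=M_2(F_q)$, with $U_q=\GL_2(\O_{F,q})$ and $b_q=1$.

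Put $J=\mathrm{Pic}^0(C)$. Let $K_2\supseteq M(\mu_p)$ be a finite Galois extension of $F$ over which $E$, its endomorphisms, $\pi$ and the components of $C$ are defined. Choose a large prime $\ell\nmid p[K_2:F]$ that splits completely in $M$. We may assume that $\zeta+\zeta^{-1}$ has degree greater than $2\dim J$ over $\F_p$ for every $\ell$-power root of unity $\zeta\neq1$ in $\overline\F_p$. Fix a prime $\mathfrak l\mid\ell$ of $F$. Let $\sigma\in G_M$ be a pro-$\ell$ element lifting the Artin symbol of $\diag(1+\ell,(1+\ell)^{-1})\in M_{\mathfrak l}^\times$. It fixes $K_2(\mu_{p^\infty})$.

We find $Y$ by an argument like that of \cite{ns}. Let $\mathsf x_\nu$ be the point obtained from $[z,b]$ by replacing $b_{\mathfrak l}$ with $\left(\begin{smallmatrix}1&\ell^{-\nu}\\0&1\end{smallmatrix}\right)$. It lies on the same component. A unit $\diag(s,s')$ at $\mathfrak l$ can fix $\mathsf x_\nu$ only if $s/s'$ is congruent to a root of unity modulo $\ell^\nu$. Hence the $\sigma$-orbits of the $\mathsf x_\nu$ have unbounded length, and the points $\pi(\sigma^i\mathsf x_\nu)-\pi(\mathsf x_\nu)$ form an infinite set. At a fixed prime inert in $M$, the decomposition group acts on all the $\sigma^i\mathsf x_\nu$ through one finite quotient, because the centre of $\widehat B^\times$ acts on $C$ through a finite group. Our infinite set is thus defined over a single local field, and so it contains a point of infinite order. It follows that for some $\mathsf x=\mathsf x_\nu$ the point
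$$
Y=\pi(\sigma\mathsf x)-\pi(\mathsf x)
$$
has infinite order. Let $H$ be the ray class field of $M$ modulo a sufficiently divisible rational integer. Then $\mathsf x$ is defined over $H$, and the units congruent to $1$ lie in $F$. Let $y\in J(H)$ be the class of $\sigma\mathsf x-\mathsf x$, and put $K_1=K_2H$ and $F_a=K_1(\mu_{p^a})$.

A prime $q$ as in the statement splits in $M$, and its two factors have Frobenius elements $\sigma$ and $\sigma^{-1}$ on $H$. The group $C_q=(\O_M/q)^\times/(\O_F/q)^\times$ is cyclic of order divisible by $p^a$. Class field theory gives an extension $H[X]/H$, abelian over $M$, with group $\prod_{q\in X}C_q$. It is unramified outside $X$ and has inertia group $C_q$ above $q$. Define $\psi_q$ by a surjection $C_q\to\Z/p^a$. This proves (i).

Let $\mathsf x_X\in C(H[X])$ be obtained from $\mathsf x$ by replacing $b_q$ with $\left(\begin{smallmatrix}\pi_q&1\\0&1\end{smallmatrix}\right)$ for each $q\in X$, where $\pi_q$ is a uniformizer. Two of the cosets defining the Hecke operator $T_q$ are diagonal, and $C_q$ permutes the others simply transitively. This gives the usual norm relation
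$$
\mathrm{Tr}_{H[X]/H}(\sigma\mathsf x_X-\mathsf x_X)=\prod_{q\in X}(T_q-\sigma-\sigma^{-1})\,y.
$$
Consider the finite commutative $\Z_p$-algebra generated by $\sigma$ and the $T_q$, acting faithfully on the submodule of $J(H)\otimes\Z_p$ generated by $y$. In each residue field, $\sigma$ is an $\ell$-power root of unity. It is not $1$, since some sum $1+\sigma+\dots+\sigma^{\ell^i-1}$ kills $y$. The image of $T_q$ has degree at most $2\dim J$ over $\F_p$. Hence every $T_q-\sigma-\sigma^{-1}$ is a unit, and a prime-to-$p$ multiple of $y$ is a trace from $H[X]$. So a prime-to-$p$ multiple of $Y$ is a trace from the field in (ii). That field has $p$-power degree over $K_1$, and (ii) follows.
\end{proof}

\subsection{Kummer characters}

Fix $E,A,p,c$ as in Theorem~\ref{stable}, together with the data of Proposition~\ref{traces}. The Kummer homomorphism $G_{K_1(E[p^\infty])}\to T_pE$ of $Y$ has open image. Otherwise, by \cite{faltings}, a nonzero $\alpha\in\End(E)\otimes\Q_p$ would kill the image. Since the Galois action on $V_pE$ contains nontrivial homotheties \cite{serre}, $\alpha$ would then kill the class of $Y$ in $H^1(K_1,V_pE)$. This is impossible because $Y$ generates a free $\End(E)$-module.

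We can therefore fix $a\geq c$ and a point $Y'$ with $p^aY'=Y$ such that
\begin{equation}\label{kummerimage}
E[p^c]\subseteq\{sY'-Y':s\in G_{K_1(E[p^a])}\}.
\end{equation}
Put $n=3a+4$. Enlarge $K$ to a Galois extension of $F$ containing $F_a$ and $K_1(E[p^n],Y')$. We also require that $A[p]$ and all endomorphisms of $A$ be defined over $K$, and that both curves have good or split multiplicative reduction above $p$. Note that $K\supseteq\mu_{p^n}$ is totally imaginary. Let $\cQ$ be the set of primes of $F$ whose Frobenius class in $\Gal(K/F)$ contains $\sigma$. We discard finitely many of them whenever convenient.

Call a character of $E[p^n]\times\Z/p^a$ \emph{relevant} if it is nontrivial on $E[p^c]$.

\begin{lem}\label{xi}
There are a finite set $S_0$ of places of $K$ and homomorphisms $\xi_q:G_K\to E[p^a]$ for $q\in\cQ$, with $\xi_q$ unramified outside $S_0$ and $q$, that satisfy the following. For finite $x\subset\cQ$ put $\psi_x=\sum_{q\in x}\psi_q$ and $\xi_x=\sum_{q\in x}\xi_q$.
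\begin{enumerate}
\item There is $P_x\in E(\overline\Q)$ with $sP_x-P_x=\xi_x(s)$ for all $s\in G_K$ such that $\psi_x(s)=0$.
\item For relevant $\omega$, the character $\omega\circ(\xi_q,\psi_q)$ ramifies at some prime of $K$ above $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_0$ consist of the places above $p$ and the bad places of $E$. There are finitely many candidates for each $\xi_q$, so by compactness it suffices to treat the primes in a finite set $X$. The map $\psi=(\psi_q):G_{K_1}\to\Gamma=(\Z/p^a)^X$ is onto. Let $Y_X$ be a point over the field it cuts out, with trace $Y$. For $g\in\Gamma$ choose $P(g)$ with $p^aP(g)=gY_X$, in such a way that $\sum_gP(g)=Y'$.

For $s\in G_{K_1(E[p^a])}$ put $c_s(g)=sP(g)-P(g+\psi(s))\in E[p^a]$. Then
$$
c_{ss'}(g)=c_{s'}(g)+c_s(g+\psi(s')),\qquad \sum_gc_s(g)=sY'-Y'.
$$
Writing $g=(g_q)$ and $\xi_q(s)=\sum_gg_qc_s(g)$, we obtain
\begin{equation}\label{heis}
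\xi_q(ss')=\xi_q(s)+\xi_q(s')-\psi_q(s')(sY'-Y').
\end{equation}
So $\xi_q$ is a homomorphism on $G_K$. Part (i) holds with $P_x=\sum_gg_xP(g)$, where $g_x\in[0,p^a)$ is the integer representing $\sum_{q\in x}g_q$. The point $p^aP_{\{q\}}$ is defined over the field cut out by $\psi_q$, so (i) also shows that $\xi_q$ is unramified outside $S_0$ and $q$.

Let $\tau\in G_K$ be an inertia element above $q$ with $\psi_q(\tau)=1$. For $s\in G_{K_1(E[p^a])}$, the conjugate $s\tau s^{-1}$ is another such element. By \eqref{heis},
$$
\xi_q(s\tau s^{-1})=\xi_q(\tau)-(sY'-Y').
$$
Now (ii) follows from \eqref{kummerimage}.
\end{proof}

\subsection{A generic division point}

Let $\Omega$ be the compositum of $K^{\mathrm{ab}}$ with the full torsion fields of all $G_F$-conjugates of $A$. It is Galois over $F$. Given $P_0\in E(\overline\Q)$, put
$$
k=K(p^nP_0),\qquad \kappa(s)=sP_0-P_0\quad(s\in G_k),\qquad \cX=G_k\backslash G_F.
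$$
Let $\tilde k$ be the normal closure of $k/F$. For $g\in\cX$ and $h\in G_{\tilde k}$ put $\kappa_g(h)=\kappa(ghg^{-1})$. A \emph{fibre} of $\cX$ means a fibre of $\cX\to G_K\backslash G_F$.

\begin{lem}\label{generic}
The point $P_0$ can be chosen so that:
\begin{enumerate}
\item $[k:K]=8$, and $\Gal(\tilde k/K)$ is the group of all permutations of $\cX$ preserving each fibre;
\item every function $\cX\to E[p^n]$ with sum zero on each fibre has the form $g\mapsto\kappa_g(h)$ with $h\in G_{\tilde k\Omega}$;
\item every prime $\p\mid p$ of $K$ splits completely in $k$, and each image of $p^nP_0$ in $E(K_\p)$ is a point of the formal group whose parameter is a uniformizer.
\end{enumerate}
\end{lem}

\begin{proof}
The map
$$
\Bigl\{(P_\nu)\in E^8:\sum P_\nu=0\Bigr\}\longrightarrow|8\cdot O|\simeq\mathbb P^7,\qquad (P_\nu)\longmapsto\sum\,[p^nP_\nu],
$$
is a geometrically connected Galois cover with group $\Delta=\Lambda\rtimes S_8$. Here $\Lambda\subset E[p^n]^8$ is the subgroup of tuples with sum zero. Apply Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{topics} to its Weil restriction to $F$. We obtain a $K$-rational divisor whose $[K:F]$ conjugates give a surjection $G_K\to\Delta^{[K:F]}$. At each $\p\mid p$ we take the divisor close to a reduced divisor formed by four formal points with uniformizing parameter and their negatives. Let $P_0$ be a coordinate of a point above the divisor. Then (i) and (iii) hold.

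No finite quotient of $\Gal(\Omega/K)$ has $A_8$ as a composition factor, since $A_8$ is not a subquotient of $\GL_2$ of any prime field. The group $\Lambda\rtimes A_8$ is perfect, so each of its nontrivial quotients has that composition factor. Hence the image of $G_\Omega$ contains $(\Lambda\rtimes A_8)^{[K:F]}$, which gives (ii).
\end{proof}

Fix such a $P_0$. Let $\Phi$ be a finite extension of $\Q_p$ that contains $\mu_{p^n}$ and splits $\End(A)\otimes\Q$. Characters take their values in $\Phi$. The next theorem is proved in Sections~\ref{matrices} and~\ref{vanishing}.

\begin{thm}\label{selmer}
There is a finite set $x\subset\cQ$ such that $\xi_x$ and $\psi_x$ vanish on the decomposition groups of $k$ above $p$, and
$$
H^1_f\bigl(k,\ V_pA\otimes\omega\circ(\kappa+\xi_x,\psi_x)\bigr)=0
$$
for every relevant $\omega$.
\end{thm}

\section{From rank stability to isomorphism}\label{rigidity}

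\begin{proof}[Proof of Theorem~\ref{stable}]
Take $x$ from Theorem~\ref{selmer}. Let $K'/k$ be the extension cut out by $\psi_x$, and put $P=P_0+P_x$. By Lemma~\ref{xi}(i), $L=K'(P)$ is the abelian extension of $k$ cut out by $(\kappa+\xi_x,\psi_x)$. Both $\xi_x$ and $\psi_x$ vanish on $G_\Omega$. By Lemma~\ref{generic}(ii), the group $G_{\tilde k\Omega}$ therefore maps onto $E[p^n]$, and $\Gal(L/K')=E[p^n]$.

Suppose that a character of $\Gal(L/k)$ nontrivial on $E[p^c]$ occurred in $A(L)\otimes\Phi$. The Kummer map would give a nonzero Selmer class for the twist of $V_pA$ by its inverse. This contradicts Theorem~\ref{selmer}.
\end{proof}

For an embedding $\iota:\overline\Q\to\C_p$, let $\widehat E_\iota$ be the formal group over $\O_{\C_p}$ of a semistable model of $\iota E$. Call an isomorphism $E[p^c]\to A[p^c]$ of abstract groups \emph{formal} if, for every $\iota$, it induces a morphism of finite flat group schemes $\widehat E_\iota[p^c]\to\widehat A_\iota[p^c]$.

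\begin{lem}\label{formal}
If the field $L$ just constructed belongs to $\L(A;K')$, then there is a formal isomorphism $E[p^c]\to A[p^c]$.
\end{lem}

\begin{proof}
Write $L=K'(Q)$ with $Q\in A(L)$. For $h\in E[p^c]\subseteq\Gal(L/K')$, the point $g(h)=hQ-Q$ is torsion, and it is nonzero unless $h$ is trivial. Each such $h$ lifts to $G_\Omega$ and so fixes the torsion of $A(L)$. Thus $g$ is an injective homomorphism, hence an isomorphism onto $A[p^c]$.

Fix $\iota$, and let $\p$ be the prime of $K$ it induces. The completion of $K'$ is $K_\p$, and $\xi_x$ vanishes on its Galois group. So the completion of $L$ is $K_\p(\widehat P)$, where $\widehat P$ is a formal point with $p^n\widehat P=p^nP_0$. By Lemma~\ref{generic}(iii) and Weierstrass preparation, the parameters of these formal points are the roots of an Eisenstein polynomial. The local extension is therefore totally ramified with group $\widehat E_\iota[p^n]$, and the parameter of $\widehat P$ generates its ring of integers.

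Suppose that $A$ has good reduction at $\p$. After subtracting a point of $A(K_\p)$, we may assume that $Q$ is formal. Its parameter is then $G(\widehat P)$ for a polynomial $G$ with integral coefficients in $K_\p$. For $h\in\widehat E_\iota[p^c]$ we have
$$
g(h)=G(\widehat P+_{\widehat E}h)-_{\widehat A}G(\widehat P).
$$
The right side is an integral power series in $h$. It defines a morphism of schemes, which is a homomorphism into $\widehat A_\iota[p^c]$ by flatness.

If instead $A$ is a Tate curve and $u$ represents $Q$, then $g(h)=h(u)/u$ is a principal unit. So $g$ embeds $\widehat E_\iota[p^c]$ in $\mu_{p^c}$. This forces $\widehat E_\iota$ to have height one. Both group schemes are then $\mu_{p^c}$, and $g$ extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E=E_1$ and $A=E_2$. Enlarge $K$ to contain the finitely many exceptional fields and the fields of definition of all endomorphisms. Taking composita shows that $\L(E;K')\subseteq\L(A;K')$ for every finite $K'/K$; compare \cite[Lemma~2.1]{ky}.

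Fix $p$. By Lemma~\ref{formal}, the finite set of formal isomorphisms of level $p^c$ is nonempty for every $c$. These sets form an inverse system under restriction. In the limit we get an isomorphism $g:T_pE\to T_pA$ that induces a homomorphism of $p$-divisible groups $\widehat E_\iota[p^\infty]\to\widehat A_\iota[p^\infty]$ for every $\iota$.

The Hodge--Tate map $\mathrm{Lie}(\widehat E_\iota)\otimes\C_p(1)\to T_p\widehat E_\iota\otimes\C_p$ is injective and functorial for homomorphisms over $\O_{\C_p}$ \cite{tate}. Let $W_\iota(E)\subset T_pE\otimes\C_p$ be its image, a line. Then
$$
gW_\iota(E)=W_\iota(A),\qquad W_{\iota\circ s}(E)=s^{-1}W_\iota(E)\quad(s\in G_K),
$$
and the second formula also holds for $A$. By Serre's open image theorem \cite{serre}, a non-CM curve has infinitely many such lines. A CM curve has exactly two, the eigenlines of its CM field. If we embed that field in $K$ through its action on the Lie algebra, then $W_\iota$ is the line on which it acts through $\iota$. In particular, $E$ has CM if and only if $A$ does.

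Suppose that neither has CM. For $s\in G_K$, the automorphism $g^{-1}sgs^{-1}$ of $T_pE$ fixes infinitely many lines and has determinant $1$, so it is $\pm1$. Thus $g$ is equivariant for an open subgroup of $G_K$. By \cite{faltings}, it lies in $\Hom_{\overline\Q}(E,A)\otimes\Z_p$. Hence $\Hom_{\overline\Q}(E,A)$ is infinite cyclic, and its generator has degree prime to $p$. As $p$ was arbitrary, the generator is an isomorphism.

Suppose that both have CM. Two embeddings $\iota$ agree on the CM field of $E$ exactly when they agree on that of $A$. So the two fields coincide, and $g$ commutes with their action. The ring $\End(E)\otimes\Z_p$ is the multiplier ring of the lattice $T_pE$, and likewise for $A$. The two orders therefore agree at every $p$.

For the converse, only the CM case needs comment. Two curves with the same order correspond to invertible ideals of that order, so the degree form on their group of homomorphisms is primitive. Apply Theorem~\ref{kythm}(i) over a field where all these homomorphisms are defined.
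\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The first assertion follows from Lemma~\ref{examples}. For the second, pass to a number field over which both curves have a point. They become elliptic curves with rational $j$-invariants and equal collections, so Theorem~\ref{main} applies. In the CM case the common order has class number one and thus determines the $j$-invariant.
\end{proof}

\section{Selmer groups as kernels of polynomial matrices}\label{matrices}

We begin the proof of Theorem~\ref{selmer}. Let $\O$ be the ring of integers of $\Phi$, with maximal ideal $\m$ and valuation $v$ normalized by $v(p)=1$.

Among the finite sets $x$ satisfying the condition at $p$, which include the empty set, choose $x_0$ minimizing the sum of the dimensions of the Selmer groups in the theorem. Decompose each of the corresponding representations into irreducible summands, and call the resulting summands $V_j$. Each $V_j$ comes from a relevant character $\omega_j$, whose restriction to $E[p^n]$ we call $\lambda_j$. For $x$ disjoint from $x_0$ put
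$$
\eta_{j,x}=\omega_j\circ(\xi_x,\psi_x),\qquad V_j(x)=V_j\otimes\eta_{j,x}.
$$
The characters $\eta_{j,x}$ take values in $\mu_{p^a}$. Relevant characters generate the whole character group. So if all the $\eta_{j,x}$ are trivial above $p$, then
\begin{equation}\label{minimal}
\sum_j\dim H^1_f(k,V_j(x))\geq\sum_j\dim H^1_f(k,V_j).
\end{equation}
We assume that $H^1_f(k,V_1)\neq0$ and seek a contradiction.

Let $S$ be the set of places of $k$ above a large finite set of places of $F$. It should contain the places above $p$, $\infty$, $S_0$ and $x_0$, and all places where $\tilde k/F$, $A$ or some $V_j$ is ramified. The $S$-class groups of $k$ and $\tilde k$ should be trivial. Remove the primes below $S$ from $\cQ$.

\subsection{Auxiliary primes}

Let $f$ be the order of $\sigma$ in $\Gal(K/F)$. Since $\ell>8$, we have $\sigma^f\in G_{\tilde k}$. The group $\langle\sigma\rangle/\langle\sigma^f\rangle$ acts freely on the set of fibres of $\cX$. Let $g_1,\dots,g_r\in G_F$ represent the $\sigma$-orbits in $\cX$.

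Choose a basis $\beta_1,\beta_2$ of $E[p^n]$ such that $\lambda_1(\beta_1)$ and $\lambda_1(\beta_2)$ both have the same order as $\lambda_1$. On one fibre in each $\sigma$-orbit, assign the values
$$
\beta_1,\ -\beta_1,\ \beta_1,\ -\beta_1,\ \beta_2,\ -\beta_2,\ \beta_2,\ -\beta_2,
$$
and take an involution exchanging the first four elements with the last four. Transport both by $\sigma$. We get a $\sigma$-invariant function $\beta:\cX\to E[p^n]$ and an involution of $\cX$ commuting with $\sigma$. By Lemma~\ref{generic}, the involution is induced by some $w\in G_K$, and there is $h_0\in G_{\tilde k\Omega}$ with $\kappa_g(h_0)=f^{-1}\beta(g)$ for all $g$. Let $i\mapsto i^*$ be the involution of $\{1,\dots,r\}$ induced by $w$. Then $\beta(g_i),\beta(g_{i^*})$ is a basis of $E[p^n]$.

Let $\cK$ be the closed commutator subgroup of $G_{\tilde k\Omega}$. It is normal in $G_F$ and acts trivially on every $V_j(x)$. A \emph{type of level} $\nu\in\{a,a+4\}$ is an element $\vartheta=hh_0^{p^\nu}\sigma$ with $h\in\cK$. Put $\varphi_i(\vartheta)=g_i\vartheta^fg_i^{-1}$. Expanding the power, and noting that conjugates of $\sigma^f$ die in pro-$p$ quotients of $G_{\tilde k}$, we find:
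\begin{equation}\label{type}
\begin{gathered}
\varphi_i(\vartheta)\text{ is trivial on every abelian extension of $\tilde k$ of exponent }p^a,\\
\text{and acts on $V_j$ as the scalar }\lambda_j(p^\nu\beta(g_i)).
\end{gathered}
\end{equation}

From now on $L\supseteq\tilde k$ denotes a finite Galois extension of $F$ that may be taken as large as we wish. We always assume that it contains the maximal abelian extension of $\tilde k$ of exponent $p^a$ unramified outside $S$. We also assume that $G_L$ acts trivially modulo $p^2$ on the finitely many lattices used below. A \emph{marked prime} of type $\vartheta$ is a prime $q\in\cQ$, unramified in $L$, together with a prime $\mathfrak Q$ of $L$ above it whose Frobenius element is $\vartheta$. The primes of $k$ above $q$ are the primes $\q_i$ below $g_i\mathfrak Q$. In $\Gal(L/k)$, the Frobenius class of $\q_i$ is that of $\varphi_i(\vartheta)$.

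Fix a generator of $\Z_p(1)$. For each prime $\q\notin S$ of $k$, choose a decomposition group, a Frobenius element $\varphi_\q$ in it, and an inertia element $\tau_\q$ mapping to the fixed generator under the tame character. If $\q$ lies above a marked prime, then all $S$-units are $p^a$-th powers at $\q$. Class field theory gives a unique character $\chi_\q:G_k\to\Z/p^a$ that is trivial at $S$, unramified outside $\q$, and satisfies $\chi_\q(\tau_\q)=1$. We take $\varphi_\q$ in its kernel and put
$$
\lk(\q,\q')=\chi_{\q'}(\varphi_\q).
$$
The local invariants of $\chi_\q\cup\chi_{\q'}$ sum to zero, so $\lk$ is symmetric. Put $\zeta_{j,i}=\eta_{j,q}(\tau_{\q_i})$. The character $\eta_{j,q}\prod_i\zeta_{j,i}^{-\chi_{\q_i}}$ is unramified outside $S$. Hence, for $\q$ above any marked prime,
\begin{equation}\label{etafrob}
\eta_{j,q}(\varphi_\q)=\prod_i\zeta_{j,i}^{\lk(\q,\q_i)}.
\end{equation}
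Also $\zeta_{j,i}=\zeta_{j,i^*}$, because $\q_i$ and $\q_{i^*}$ lie above the same prime of $K$.

We cannot prescribe the linking numbers among the primes above a single $q$. We compensate by grouping primes together. Fix an odd prime $N>r$ with $N\neq p$. The field $\F_{p^N}$ has a self-dual basis over $\F_p$ \cite{sl}. Multiplication by a field generator therefore gives a symmetric $N\times N$ integer matrix $M$ whose characteristic polynomial is irreducible modulo $p$. After adding a scalar matrix, we may assume that the sum of its entries is divisible by $p$. There is then a symmetric integer matrix $M'$ with zero diagonal such that all row sums of $M+M'$ are divisible by $p$. Let $f_i\in(\Z/p^a)^\times$ be $f$ times the cyclotomic character of $g_i$, so that $f_{i^*}=f_i$.

\begin{defn}
An \emph{atom} is a list of distinct marked primes $q_1,\dots,q_N$ of the same type, with primes $\q_{\alpha,i}$ of $k$ above $q_\alpha$, such that:
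\begin{enumerate}
\item the numbers $\lk(\q_{\alpha,i},\q_{\alpha,i'})$ and $\zeta_{j,i}=\eta_{j,q_\alpha}(\tau_{\q_{\alpha,i}})$ do not depend on $\alpha$;
\item for $\alpha\neq\alpha'$, the number $\lk(\q_{\alpha,i},\q_{\alpha',i'})$ is $f_iM_{\alpha\alpha'}$ if $i'=i$, is $f_iM'_{\alpha\alpha'}$ if $i'=i^*$, and is $0$ otherwise.
\end{enumerate}
Two disjoint atoms are \emph{unlinked} if all linking numbers between them vanish.
\end{defn}

\begin{lem}\label{atoms}
For every type and every $L$ there is an atom of that type. It can be chosen disjoint from, and unlinked with, any finitely many given atoms.
\end{lem}

\begin{proof}
For a marked prime $q$, let $L_q$ be the normal closure over $F$ of the extension of $\tilde k$ cut out by the $\chi_{\q_i}$. The extension $L_q/\tilde k$ is abelian of exponent $p^a$ and of bounded degree. It is split at $S$, so its Galois group is generated by inertia groups above $q$. Thus $L$ and the fields $L_q$, for distinct $q$, are linearly disjoint over $\tilde k$.

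Let $\tau\in\Gal(L_q/\tilde k)$ be the normalized inertia generator at the prime below $\mathfrak Q$. In $\Gal(L_q/F)$, the element $\sigma$ has order $f$ and commutes with $\tau$ and $w\tau w^{-1}$. Suppose that the marking of another prime $q'$ extends to $LL_q$ with Frobenius element $\tau^u(w\tau w^{-1})^{u'}\sigma$ on $L_q$. Take the $f$-th power and conjugate by $g_{i'}$. This shows that $\lk(\q_i,\q'_{i'})$ is $f_iu$ for $i'=i$, is $f_iu'$ for $i'=i^*$, and is zero otherwise.

For fixed $u,u'$, Chebotarev's theorem shows that this condition on $q'$ has relative density at least some $\delta>0$ independent of $q$. The conditions for different $q$ are independent. If a set of marked primes meets $t$ of these conditions only in density zero, then its relative upper density is at most $(1-\delta)^t$. So a set of positive upper density retains positive upper density when the condition is imposed, for all but finitely many $q$.

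The data in (i) take finitely many values, so they are constant on a set of positive upper density. Start with this as the set of candidates for each $q_\alpha$. Choose $q_1,q_2,\dots$ in turn, each time imposing (ii) on the remaining candidate sets while keeping their upper densities positive. This gives an atom. For the last assertion, enlarge $L$ to contain the fields $L_q$ of the given primes and use \eqref{type}.
\end{proof}

All atoms used together below are mutually unlinked. We identify a set of atoms with its set of primes in $\cQ$.

\subsection{Cocycles on a free group}

For a finite set $\Sigma\supseteq S$, let $G_\Sigma$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $\Sigma$. At each place in $S$, choose finitely many generators of the maximal pro-$p$ quotient of the decomposition group. These \emph{local generators} generate $G_S$, because the $S$-class group is trivial. Select from them a minimal generating set $\{s_i\}$.

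Let $\fF$ be the free pro-$p$ group on the $s_i$ and all the $\tau_\q$ with $\q\notin S$. It maps onto the maximal pro-$p$ quotient of $G_k$. We fix a lift to $\fF$ of each element of that quotient, and use these lifts without changing notation.

Killing the $\tau_\q$ with $\q\notin\Sigma$ gives a presentation of $G_\Sigma$. It is minimal, since $\dim H^1(G_\Sigma,\F_p)=|\Sigma|$ by Kummer theory. The group $H^2(G_\Sigma,\F_p)$ embeds in the Brauer group of the ring of $\Sigma$-integers, hence in the sum of the local groups $H^2$. So the local relations at the places in $\Sigma$ normally generate all relations; this is the standard presentation of \cite{koch}.

For a cocycle $z:\fF\to V_j(x)$, let $\loc(z)$ be its vector of values on the local generators at $S$, taken modulo the vectors that come from local cocycles with classes in $H^1_f(k_\p,V_j)$. At a prime $\q$ above $x$ consider the equation
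\begin{equation}\label{Eq}
(\varphi_\q-1)z(\tau_\q)=(\tau_\q-1)z(\varphi_\q).
\end{equation}
Here $\tau_\q$ acts as a scalar in $\mu_{p^a}$, and $\varphi_\q-1$ is invertible by the Weil bound. Thus \eqref{Eq} says that $z$ agrees with a coboundary on $\varphi_\q$ and $\tau_\q$. The local $H^1$ of $V_j(x)$ vanishes away from $p$.

Consequently, if $\eta_{j,x}$ is trivial at $S$, then the cocycles with classes in $H^1_f(k,V_j(x))$ are exactly the cocycles on $\fF$ that satisfy $\loc(z)=0$, satisfy \eqref{Eq} above $x$, and vanish on the other $\tau_\q$. We call them \emph{Selmer cocycles}. They form a space of dimension $\dim H^1_f(k,V_j(x))+\dim V_j$.

For $j\neq1$ put $T_j=V_j\cap(T_pA\otimes\O)$, so that $G_k$ acts trivially on $T_j/\m T_j$. Let $T_1$ be any stable lattice in $V_1$. A function of a subset $x\subseteq X$ is regarded as a multilinear polynomial in the indicator variables of $x$.

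\begin{lem}\label{poly}
Let $X$ and $y$ be disjoint finite sets of atoms. Prescribe values in $T_j$ on the $s_i$ and on the $\tau_\q$ above $y$. For $x\subseteq X$ there is a unique cocycle $z_x:\fF\to V_j(y\cup x)$ that has these values, satisfies \eqref{Eq} above $x$, and vanishes on the remaining $\tau_\q$. It takes values in $T_j$. For each $g\in\fF$, the function $x\mapsto z_x(g)\bmod p^e$ has degree at most $d(e)$, where $d(e)$ depends only on $e$ and $\O$.

The same holds for any stable lattice in $\Hom(V_1,\Phi(1))$, with the inverse twists.
\end{lem}

\begin{proof}
The unknowns are $u_\q=z_x(\tau_\q)$. Fix an atom in $x$, of level $\nu$, and write $\zeta_i=\zeta_{j,i}$. At $\q=\q_{\alpha,i}$, the element $\tau_\q$ acts as $\zeta_i$. By \eqref{type} and \eqref{etafrob}, the action of $\varphi_\q$ is independent of the other atoms. Modulo $p^2$ it is a root of unity $\theta_i\zeta_i^{b}$, where
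$$
b\equiv-f_iM_{\alpha\alpha}\pmod p,\qquad \theta_i\in\lambda_j(p^\nu\beta(g_i))\,\mu_{p^a},
$$
and $\theta_i$ is independent of $\alpha$. The congruence uses the row sums of $M+M'$.

Call $i$ \emph{resonant} if $\zeta_i\neq1$ and $\theta_i=\zeta_i^{t_i}$ for an integer $t_i$. The order of $\lambda_j$ is at least $p^{n-c+1}$. So at least one of $\theta_i,\theta_{i^*}$ has order greater than $p^a$, and $i,i^*$ are not both resonant. For $j=1$, and for the dual of $V_1$, no index is resonant.

If $i$ is not resonant, then \eqref{Eq} reads
\begin{equation}\label{Bq}
u_\q=B_\q z_x(\varphi_\q),\qquad B_\q=(\varphi_\q-1)^{-1}(\zeta_i-1)\in\m\,\End(T_j).
\end{equation}
If $i$ is resonant, division by $\zeta_i-1$ gives $z_x(\varphi_\q)=B'_\q u_\q$, with $B'_\q\equiv t_i-f_iM_{\alpha\alpha}\pmod\m$. In this case $z_x$ is a homomorphism modulo $\m$. Since every $\chi_{\q'}$ kills the chosen generators of $G_S$, the coefficient of $u_{\q'}$ in $z_x(\varphi_\q)$ is $\lk(\q,\q')$ modulo $\m$.

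Modulo $\m$, the coefficient matrix of the system is thus block diagonal over the atoms. Within an atom, the non-resonant rows are rows of the identity. On the resonant indices the matrix is
$$
\Lambda_0\otimes1+\diag(f_i)\otimes M
$$
for a square matrix $\Lambda_0$ over $\F_p$ of size at most $r$. This is invertible, because the eigenvalues of $M$ have degree $N>r$ over $\F_p$. Existence, uniqueness and integrality follow.

Add the equations $u_\q=0$ for the atoms in $X\setminus x$. The matrix of the system is then $A_0(x)+A_1(x)$, where $A_0$ is block diagonal, $A_0$ and $A_0^{-1}$ are integral of degree at most one in $x$, and $A_1\equiv0\pmod\m$. The variables otherwise enter through the functions
$$
\eta_{j,x}(g)=\prod_{\mathsf a\in X}\bigl(1+(\eta_{j,\mathsf a}(g)-1)x_{\mathsf a}\bigr),
$$
which have degree less than $t$ modulo $\m^t$. Expanding $(A_0+A_1)^{-1}$ as a geometric series gives the degree bound.
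\end{proof}

We also need two elementary facts. The first is a form of the Chevalley--Warning theorem; compare \cite{schanuel}.

\begin{lem}\label{chevalley}
Let $F_1,\dots,F_u:\{0,1\}^t\to\Z/p^e$ have degree at most $d$. If $t>udp^e$, then there is $x\neq0$ with $F_i(x)=F_i(0)$ for all $i$.
\end{lem}

\begin{proof}
Lift the $F_i$ to integer polynomials. The function $\prod_i\binom{F_i(x)-F_i(0)-1}{p^e-1}$ has degree less than $t$, so its alternating sum over the cube is zero. It is nonzero modulo $p$ exactly at the solutions, and $x=0$ is a solution.
\end{proof}

\begin{lem}\label{linalg}
Let $D$ be a matrix over $\O$ having a square submatrix whose inverse has entries in $p^{-C}\O$. Then the same submatrix of any $D'\equiv D\pmod{p^{C+1}}$ has this property. If its size equals the rank of $D$, then for every vector $\alpha$ there is $\delta$ with $D(\alpha+\delta)=0$ and $v(\delta)\geq v(D\alpha)-C$.
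\end{lem}

\begin{proof}
The first assertion follows from the geometric series. For the second, use the selected columns to solve the selected rows, which span the row space.
\end{proof}

\section{Vanishing of the Selmer groups}\label{vanishing}

We write $V,\lambda,\eta_x$ for $V_1,\lambda_1,\eta_{1,x}$. Put $V^*=\Hom(V,\Phi(1))$ and $V^*(x)=V^*\otimes\eta_x^{-1}$. Our generator of $\Z_p(1)$ gives a pairing $\langle\ ,\ \rangle:V\times V^*\to\Phi$. By the Greenberg--Wiles formula \cite[Theorem 8.7.9]{nsw},
\begin{equation}\label{dualdim}
\dim H^1_f(k,V(x))=\dim H^1_f(k,V^*(x)).
\end{equation}
Indeed, the difference is $\sum_{\p\mid p}\dim H^1_f(k_\p,V(x))-\frac12[k:\Q]\dim V$. The sum is the dimension of the summand of $\mathrm{Lie}(A_k)\otimes_\Q\Phi$ corresponding to $V$, so the difference is zero.

Put $\zeta=\lambda(p^a\beta_1)$, $\varpi=\zeta-1$ and $\varpi'=\zeta^{p^4}-1$. The order of $\zeta^{p^4}$ exceeds $p^a$. So whenever $1+\eps\in\mu_{p^a}$ and $\eps\neq0$,
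\begin{equation}\label{sizes}
1\geq v(\eps)\geq2v(\varpi')\geq32v(\varpi).
\end{equation}
For $V$ and $V^*$, the operator $B_\q$ in \eqref{Bq} is divisible by $(\zeta_i-1)/\varpi$ at an atom of level $a$, and by $(\zeta_i-1)/\varpi'$ at an atom of level $a+4$. We use atoms of level $a$ to build a cube of twists on which the Selmer cocycles are almost constant. Atoms of level $a+4$ then change the term of top degree in a reciprocity law.

\subsection{Choosing cocycles and lattices}

Call $h\in\cK$ \emph{isolated} if every cocycle of $G_k$ with values in any $V(x)$ or $V^*(x)$ vanishes on $ghg^{-1}$ for all $g\in G_F\setminus G_k$. The isolated elements form a subgroup normalized by $G_k$. For any such cocycle $z$ we have
\begin{equation}\label{comm}
z([g,h])=(g-1)z(h)\qquad(g\in G_k,\ h\text{ acting trivially}).
\end{equation}

By Lemma~\ref{generic}(ii), there are $\gamma,\gamma'\in G_{\tilde k\Omega}$ with $\kappa(\gamma)=\kappa(\gamma')=p^a\beta_1$, such that for each $g\notin G_k$ one of $\kappa_g(\gamma),\kappa_g(\gamma')$ is zero. Both act on $V(x)$ as $\zeta$ and on $V^*(x)$ as $\zeta^{-1}$.

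\begin{lem}\label{lattices}
There are Selmer cocycles $z,z^*$ for $V,V^*$, stable lattices $T,T^*$ containing their values with $\langle T,T^*\rangle=\O$, and isolated elements $h_1,h_2$ such that
$$
v\langle z(h_1),z^*(h_2)\rangle=8v(\varpi).
$$
\end{lem}

\begin{proof}
By our assumption and \eqref{dualdim}, both Selmer groups contain a nonzero class. Represent these classes by cocycles $z,z^*$ vanishing on $\gamma$, and let $T,T^*$ be the $\O$-spans of their values. The spans are stable by the cocycle identity, and they are lattices by irreducibility. Scale $z^*$ so that $\langle T,T^*\rangle=\O$. Then $\langle z(h),z^*(h')\rangle$ is a unit for some $h,h'\in G_k$.

The element $[\gamma,[\gamma,h]]$ lies in $\cK$. By \eqref{comm} and the choice of $\gamma,\gamma'$, the element
$$
h_1=[\gamma,[\gamma',[\gamma,[\gamma,h]]]]
$$
is isolated. Since $z(\gamma)=0$, we have $z([\gamma,h])=\varpi z(h)$, and so $z(h_1)=\varpi^4z(h)$. Form $h_2$ from $h'$ in the same way.
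\end{proof}

Take $T_1=T$. Put $\vartheta_0=h_0^{p^{a+4}}\sigma$. For each $i$ we can choose $h^{(i)}\in\{1,h_2\}$ so that $\varphi_i:=h^{(i)}\varphi_i(\vartheta_0)$ satisfies
\begin{equation}\label{base}
v\langle z(h_1),z^*(\varphi_i)\rangle\leq8v(\varpi).
\end{equation}

For a set $x$ of atoms, let $D_j(x)$ be the linear map sending the values on the $s_i$ to $\loc(z_x)$, where $z_x$ is given by Lemma~\ref{poly} with $y=\emptyset$. Define $D^*(x)$ in the same way for $V^*$. Using the chosen lattices, we view these maps as matrices over $\O$ of fixed size. Choose $C$ so that each of $D_j(\emptyset)$ and $D^*(\emptyset)$ has an invertible submatrix of maximal size whose inverse has entries in $p^{-C}\O$.

Call $x$ \emph{neutral} if, for every $j$, the character $\eta_{j,x}$ is trivial at $S$ and $D_j(x)\equiv D_j(\emptyset)\pmod{p^{C+1}}$. For such $x$, Lemma~\ref{linalg} shows that no Selmer dimension increases. By \eqref{minimal}, it follows that
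\begin{equation}\label{neutral}
\mathrm{rank}\,D_j(x)=\mathrm{rank}\,D_j(\emptyset)\qquad\text{for all $j$ and all neutral }x.
\end{equation}

Fix $m>d(C+1)$ so large that $(m-4)v(\eps)\geq C+1$ for every $\eps$ in \eqref{sizes}. Put $e=a+m+C+1$, and write $\approx$ for congruence modulo $p^e$.

\subsection{A cube of neutral twists}

Given $\eps$ as in \eqref{sizes} and a set $I$ with $m$ elements, let $R_I$ be the ring of functions on the subsets $y\subseteq I$ of the form
$$
\sum_{J\subseteq I}a_J\prod_{i\in J}y_i,\qquad a_J\in\eps^{|J|}\O.
$$
Every function with values in $\eps^m\O$ lies in $R_I$. The alternating sum of an element of $R_I$ over a face of dimension $m'$ of the cube is divisible by $\eps^{m'}$.

\begin{lem}\label{blocks}
There is an infinite sequence of disjoint sets of atoms of level $a$, all of the same finite size and called \emph{blocks}, with the following properties. For each finite set $y$ of blocks there are Selmer cocycles $z_y,z_y^*$ for $V(y),V^*(y)$, with values in $T,T^*$, such that:
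\begin{enumerate}
\item $y$ is neutral;
\item one root of unity $1+\eps\neq1$ generates the image of $\eta_B$ for every block $B$, and it equals $\eta_B(\tau_B)$ for some inertia element $\tau_B$ above $B$;
\item $z_y(g)\equiv z(g)$ and $z_y^*(g)\equiv z^*(g)$ modulo $p^{m+1}$ for $g=h_1,\varphi_1,\dots,\varphi_r$;
\item for every set $I$ of $m$ blocks and every $g$, the functions $y\mapsto z_y(g)$ and $y\mapsto z^*_y(g)$ lie in $\varpi^{-1}T\otimes R_I$ and $\varpi^{-1}T^*\otimes R_I$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an infinite sequence of unlinked atoms of type $h_0^{p^a}\sigma$. Passing to a subsequence, we may assume that the numbers $\zeta_{j,i}$ and the restrictions at $S$ of the twisting characters are the same for all of them. For a finite set $x$ of atoms, let $Z_x,Z_x^*$ be the cocycles from Lemma~\ref{poly} that agree with $z,z^*$ on the $s_i$.

Colour each $x$ with at most $d(e)+1$ atoms by the following data modulo $p^e$: the matrices $D_j(x)$ and $D^*(x)$, and the values of $Z_x,Z_x^*$ on $h_1$, on the $\varphi_i$, and on the $\tau_\q$ above $x$ listed in order. By Ramsey's theorem, after passing to an infinite subsequence the colour depends only on $|x|$.

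These data have degree at most $d(e)$, so their coefficients are determined by the sets just coloured. For arbitrary $x$, the matrices and the values on $h_1,\varphi_i$ are therefore linear combinations of the $\binom{|x|}{u}$ with $u\leq d(e)$, modulo $p^e$. The value on $\tau_\q$ is a linear combination of the products $\binom{x_-}{u}\binom{x_+}{u'}$ with $u+u'\leq d(e)$. Here $x_-$ and $x_+$ count the atoms of $x$ before and after the atom below $\q$.

Let each block consist of $p^{e+d(e)}$ consecutive atoms. This number is a period of all these binomial coefficients modulo $p^e$, and it is divisible by $p^a$. Hence $\eta_{j,y}$ is trivial at $S$, $D_j(y)\approx D_j(\emptyset)$, and $D^*(y)\approx D^*(\emptyset)$. This proves (i). Since the $S$-class group is trivial, the image of $\eta_B$ is generated by inertia, and it is nontrivial by Lemma~\ref{xi}(ii). This gives (ii).

The periodicity also gives (iii) for $Z_y$ and $Z_y^*$. For $\q$ above a block $B$, it gives
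$$
Z_y(\tau_\q)\approx y_B\,Z_B(\tau_\q),\qquad Z_B(\tau_\q)\in(\eps/\varpi)T.
$$
So $y\mapsto Z_y(g)$ lies in $\varpi^{-1}T\otimes R_I$ for each generator $g$ of $\fF$. The functions $y\mapsto\eta_y(g)^{\pm1}$ lie in $R_I$, so the cocycle identity extends this to all $g$. The same applies to $Z_y^*$.

Finally, use \eqref{neutral}, \eqref{dualdim} and Lemma~\ref{linalg}. They allow us to turn $Z_y,Z_y^*$ into Selmer cocycles by changing their values on the $s_i$ by multiples of $p^{e-C}$. This preserves (iii) and (iv).
\end{proof}

\subsection{The last twist}

For a set $I=\{B_1,\dots,B_m\}$ of blocks, put
$$
h_I=[\tau_{B_1},[\tau_{B_2},\dots,[\tau_{B_m},h_1]\dots]].
$$
This element is isolated. By \eqref{comm}, $z_I(h_I)=\eps^mz_I(h_1)$ and $z_I^*(h_I)\in\eps^mT^*$, while $z_y$ and $z_y^*$ vanish on $h_I$ whenever $y\not\supseteq I$. Given an index $i$, put
$$
\Psi(I,i)=\langle z_I(h_I\varphi_i),z_I^*(h_I\varphi_i)\rangle-\langle z_I(\varphi_i),z_I^*(\varphi_i)\rangle.
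$$
Modulo $\eps^{2m}$ this equals $\Psi_1+\Psi_2$, where $\Psi_1=\langle z_I(h_I),z_I^*(\varphi_i)\rangle$ and $\Psi_2=\langle z_I(\varphi_i),z_I^*(h_I)\rangle$. By \eqref{base} and Lemma~\ref{blocks}(iii), $v(\Psi_1)\leq mv(\eps)+8v(\varpi)$.

Conjugating $h_I$ by $\gamma$ replaces the sum by $\zeta\Psi_1+\zeta^{-1}\Psi_2$. An $\O$-linear combination of the two sums is $(\zeta^2-1)\Psi_1$, and $v(\zeta^2-1)\leq2v(\varpi)$. So, after conjugating if necessary,
\begin{equation}\label{top}
v(\Psi(I,i))\leq mv(\eps)+10v(\varpi).
\end{equation}

Consider the first $t$ blocks, where $t$ is large. From their $m$-element subsets form $\lfloor\binom tm/r\rfloor$ tuples $(I_1,\dots,I_r)$, using no subset twice. For each tuple, arrange \eqref{top} for all the pairs $(I_i,i)$, and form the type
$$
\vartheta=\Bigl(\prod_{i=1}^rg_i^{-1}h_{I_i}h^{(i)}g_i\Bigr)\vartheta_0.
$$
For $0\leq u<f$, the element $g_i\sigma^ug_{i'}^{-1}$ lies in $G_k$ only if $i=i'$ and $u=0$. Since the elements $h_{I_i}h^{(i)}$ are isolated, expanding $\vartheta^f$ gives
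\begin{equation}\label{frobvalue}
z_y(\varphi_i(\vartheta))=z_y(h_{I_i}\varphi_i),\qquad z^*_y(\varphi_i(\vartheta))=z^*_y(h_{I_i}\varphi_i).
\end{equation}
Choose an atom of each of these types, unlinked with one another and with the $t$ blocks. In doing so, take $L$ so large that $z_y$ and $z_y^*$ vanish modulo $p^e$ on $G_L$, for all subsets $y$ of the $t$ blocks. Call these atoms \emph{new}.

Let $y$ be a set of these blocks and $b$ a set of new atoms. Given values on the $s_i$ and on the $\tau_\q$ above $y$, let $z^\circ:\fF\to V(y\cup b)$ be the cocycle from Lemma~\ref{poly} that solves \eqref{Eq} above $b$. Let $\bD(y,b)$ be the matrix sending the given values to
$$
\Bigl(\loc(z^\circ),\ \bigl(z^\circ(\tau_\q)-B_\q z^\circ(\varphi_\q)\bigr)_{\q\text{ above }y}\Bigr).
$$
Its square submatrix indexed by the primes above $y$ is the identity modulo $\m$. Eliminating the corresponding variables leaves $D_1(y\cup b)$.

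\begin{lem}\label{choiceb}
For large $t$ there is a nonempty set $b$ of new atoms such that $y\cup b$ is neutral whenever $|y|\leq m$, and $\bD(y,b)\approx\bD(y,\emptyset)$ whenever $|y|<m$.
\end{lem}

\begin{proof}
We require that all $\eta_{j,b}$ be trivial at $S$, and that
$$
D_j(y\cup b)\approx D_j(y),\qquad \bD(y,b)\approx\bD(y,\emptyset)\qquad(|y|<m).
$$
The size of a block is independent of $t$. So these are $O(t^{m-1})$ congruences in $b$, of bounded degree by Lemma~\ref{poly}. They hold for $b=\emptyset$, and the number of variables is $\lfloor\binom tm/r\rfloor$. For large $t$, Lemma~\ref{chevalley} gives a nonempty solution.

Modulo $p^{C+1}$, the function $y\mapsto D_j(y\cup b)$ has degree at most $d(C+1)<m$. It equals $D_j(\emptyset)$ for $|y|<m$, and hence for all $y$.
\end{proof}

As in Lemma~\ref{blocks}(ii), the image of $\eta_b$ is nontrivial and generated by inertia. Choose an atom in $b$ and an index $i_0$ whose number $\zeta_{1,i_0}=1+\eps'$ generates this image. Let $I$ be the set $I_{i_0}$ attached to that atom, and put $R=R_I$. From now on $y$ runs through the subsets of $I$. Call an element of one of our lattices \emph{negligible} if it is divisible by $p\eps^m$. A scalar function with negligible values lies in $\eps'R$.

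The operators $B_\q$ above $b$ are independent of $y$ and divisible by $\eps'/\varpi'$. So the equations \eqref{Bq} above $b$ can be solved by iteration over $R$. If the prescribed values lie in $T\otimes R$, then so do all values of $z^\circ$. Moreover, they agree modulo $\eps'/\varpi'$ with the values obtained for $b=\emptyset$.

\begin{lem}\label{correction}
Let $\alpha$ be the vector of values of $z_I$ on the $s_i$ and on the $\tau_\q$ above $I$. There is a vector $\delta$ such that $\bD(I,b)\alpha+\bD(I,\emptyset)\delta$ is negligible.
\end{lem}

\begin{proof}
The row and column of a given entry of $\bD(I,b)-\bD(I,\emptyset)$ involve at most two blocks. On the face of the cube where $y$ contains these blocks, the corresponding entry of $\bD(y,b)-\bD(y,\emptyset)$ is the restriction of a function in $R$. It is $\approx0$ for $y\neq I$. Taking the alternating sum over the face gives
$$
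\bD(I,b)\equiv\bD(I,\emptyset)\pmod{\eps^{m-2}}.
$$
Since $I\cup b$ is neutral, \eqref{neutral} shows that $D_1(I\cup b)$ has an invertible submatrix of maximal size whose inverse has entries in $p^{-C}\O$. The same is then true of $\bD(I,b)$. As $\bD(I,\emptyset)\alpha=0$, Lemma~\ref{linalg} gives $\delta$ with
$$
\bD(I,b)(\alpha+\delta)=0,\qquad v(\delta)\geq(m-2)v(\eps)-C.
$$
The vector in the statement equals $(\bD(I,\emptyset)-\bD(I,b))\delta$. Its valuation is at least $(2m-4)v(\eps)-C\geq mv(\eps)+1$.
\end{proof}

\subsection{The reciprocity law}

\begin{proof}[Proof of Theorem~\ref{selmer}]
Let $G_k$ act on $V\otimes R=\bigoplus_{y\subseteq I}V(y)$ and on $V^*\otimes R=\bigoplus_{y\subseteq I}V^*(y)$, without the twist by $b$. Write $\mathbf z=(z_y)$ and $\mathbf z^*=(z_y^*)$. Put
$$
\Lambda=\eps'\varpi^{-1}T\otimes R.
$$
Let $\mathbf z^\circ$ be the family of cocycles into the $V(y\cup b)$ that agree with $z_y$ on the $s_i$ and on the $\tau_\q$ above $y$, and solve \eqref{Eq} above $b$. By Lemma~\ref{blocks}(iv), its values lie in $\varpi^{-1}T\otimes R$, and they differ from those of $\mathbf z$ by elements of $(\eps'/\varpi')\varpi^{-1}T\otimes R$. Since $\eta_b\equiv1\pmod{\eps'}$, its reduction modulo $\Lambda$ is a cocycle for the action without the twist by $b$.

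At the vertex $y=I$, add the cocycle $\fF\to V(I)$ that has the values $\delta$ of Lemma~\ref{correction} and vanishes on the other generators. Call the result
$$
\mathbf z':\fF\longrightarrow(V\otimes R)/\Lambda.
$$
We check its local relations. By Lemmas~\ref{choiceb} and~\ref{correction}, the equations at $S$ and above $I$ hold at every vertex up to negligible errors, and such errors lie in $\Lambda$. So at these places $\mathbf z'$ is the reduction of a local cocycle with class in $H^1_f$ of $V\otimes R$. At a prime $\q$ above $b$, put $u_\q=\mathbf z^\circ(\tau_\q)$. Equation \eqref{Eq} shows that $u_\q$ is fixed by $\varphi_\q$ modulo $\Lambda$. The norm of $\q$ is $1$ modulo $p$, so the tame relation also holds modulo $\Lambda$. Thus $\mathbf z'$ descends to a cocycle of $G_k$.

The cup product $\mathbf z'\cup\mathbf z^*$ has coefficients in $\bigl((\Phi\otimes R)/\eps'\varpi^{-2}R\bigr)(1)$, and its local invariants sum to zero. At $S$ and above $I$ they vanish, because the groups $H^1_f$ are orthogonal. They also vanish where both cocycles are unramified. Above $b$ the cocycle $\mathbf z^*$ is unramified, so the invariant is $\langle u_\q,\mathbf z^*(\varphi_\q)\rangle$, up to a sign independent of $\q$. Therefore
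\begin{equation}\label{recip}
\sum_{\q\text{ above }b}\langle u_\q,\mathbf z^*(\varphi_\q)\rangle\in\eps'\varpi^{-2}R.
\end{equation}

Consider an atom in $b$ of type $\vartheta$, and one of its $N$ primes $\q$ with index $i$. Put
$$
\rho_{\vartheta,i}=\frac{\zeta_{1,i}-1}{\lambda(p^{a+4}\beta(g_i))-1}\in(\eps'/\varpi')\O.
$$
By \eqref{sizes}, $(\eps'/\varpi')^2$ is divisible by $\eps'$. Hence $B_\q\equiv\rho_{\vartheta,i}\pmod{\eps'}$, and
$$
u_\q\equiv\rho_{\vartheta,i}\,\mathbf z(\varphi_\q)\pmod\Lambda.
$$
In $\Gal(L/k)$ we have $\varphi_\q=g\varphi_i(\vartheta)g^{-1}$ for some $g\in G_k$. The element $\varphi_i(\vartheta)$ acts as a scalar $\theta\equiv1\pmod{\varpi'}$, so
$$
\mathbf z(\varphi_\q)\approx g\,\mathbf z(\varphi_i(\vartheta))+(1-\theta)\mathbf z(g),
$$
and similarly for $\mathbf z^*$. Also $g$ multiplies the pairing by a number congruent to $1$ modulo $p$. It follows from \eqref{recip} that the function
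$$
\Theta(y)=N\sum_{\vartheta}\sum_{i=1}^r\rho_{\vartheta,i}\,\bigl\langle z_y(\varphi_i(\vartheta)),z_y^*(\varphi_i(\vartheta))\bigr\rangle
$$
lies in $\eps'\varpi^{-2}R$, where $\vartheta$ runs through the types of the atoms in $b$. Its alternating sum over the cube therefore has valuation at least
\begin{equation}\label{lower}
v(\eps')+mv(\eps)-2v(\varpi).
\end{equation}

We now compute that sum from \eqref{frobvalue}. For $y\subseteq I$, the cocycles $z_y,z_y^*$ vanish on $h_{I'}$ unless $y=I'=I$. The set $I$ is attached to exactly one pair $(\vartheta,i_0)$. By Lemma~\ref{blocks}(iii), the numbers $\langle z_y(\varphi_i),z_y^*(\varphi_i)\rangle$ are independent of $y$ up to negligible errors. So the alternating sum is $\pm N\rho_{\vartheta,i_0}\Psi(I,i_0)$, up to a negligible error. Since $p\nmid N$, \eqref{top} bounds its valuation above by
$$
v(\eps')-v(\varpi')+mv(\eps)+10v(\varpi).
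$$
Comparison with \eqref{lower} gives $v(\varpi')\leq12v(\varpi)$, contradicting \eqref{sizes}.

Hence $H^1_f(k,V_j)=0$ for every $j$, and $x_0$ has the required properties.
\end{proof}

\end{document}
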